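\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Power growth of the vorticity gradient]
{Power growth of the vorticity gradient from band-limited data for the two-dimensional Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Euler equation on the two-dimensional torus, we construct trigonometric polynomials of degree $N$, bounded by one, whose evolution has gradient at least $N^{(1-\eta)(1+t/\pi)}$ for all $0\le t\le c\eta\log N$. Here $\eta>0$ is arbitrarily small and $N$ is large. The proof rests on a stability estimate for smooth stationary solutions near the Bahouri--Chemin cross, with a rate that does not depend on the smoothing. We also show that the largest Lipschitz norm reachable at time $t$ is a power of the initial one, with exponent $1+2t/\pi+O(t^2)$ as $t\to0$, and we obtain the corresponding sharp constant for $H^m$. This strengthens Denisov's theorem that the Euler evolution is not linearly bounded.
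\end{abstract}
\maketitle

\section{Introduction and the upper bound}

We study the vorticity equation
\begin{equation}\label{euler}
\theta_t+u\cdot\nabla\theta=0,\qquad u=(\psi_y,-\psi_x),\qquad -\Delta\psi=\theta,
\end{equation}
on $\T^2=(\mathbb R/2\pi\mathbb Z)^2$, with $z=(x,y)$. \emph{All initial data in this paper have zero mean and satisfy $\|\theta_0\|_\infty\le1$.} For H\"older data there is a unique global solution
\[
\theta(t)=\E_t\theta_0=\theta_0\circ\Psi_t^{-1},
\]
where $\Psi_t$ is the area-preserving flow of $u$ (see \cite{MB}). Smoothness is preserved, and so is oddness in $x$ or in $y$. We write $[\cdot]_\alpha$ for the H\"older seminorm, $B_r$ for the disc of radius $r$ about the origin, and
\[
\kappa=2/\pi .
\]
Constants are absolute unless a dependence is indicated.

Near the origin, the Green function of $-\Delta$ is $-\frac1{2\pi}\log|z|$ plus a smooth function. Hence, for a unit vector $e$,
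\begin{equation}\label{strain}
e\cdot\partial_eu(z)=\frac1\pi\,{\rm p.v.}\!\int_{|\xi|<1}\frac{(\xi\cdot e)(\xi\cdot e^\perp)}{|\xi|^4}\,\theta(z+\xi)\,d\xi+O(1).
\end{equation}
The absolute value of the kernel, with the factor $1/\pi$, has integral $\kappa|\log r|$ over $r<|\xi|<1$. We also use the standard bounds for the velocity $v$ of a vorticity $g$ with zero mean: for $0<r<1/2$,
\begin{equation}\label{standard}
\begin{gathered}
\|v\|_\infty\lesssim r\|g\|_\infty+|\log r|^{1/2}\|g\|_2,\qquad
\|\nabla v\|_\infty\lesssim r\|\nabla g\|_\infty+|\log r|\,\|g\|_\infty,\\
\|\nabla v\|_{C^{1/2}}\lesssim[g]_{1/2}.
\end{gathered}
\end{equation}

Here is the classical double exponential bound, with the constant found by Zlato\v s \cite{Z2}. Put
\[
S(t)=\int_0^t\sup_{z,e}|e\cdot\partial_eu(z,\tau)|\,d\tau .
\]

\begin{lemma}\label{upper}
Let $\alpha\in\{1/2,1\}$, $R\ge1$ and $[\theta_0]_\alpha\le R^\alpha$. Then
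\[
e^{S(t)}\le (CR)^{e^{\kappa t}-1},\qquad [\theta(t)]_\alpha\le (CR)^{\alpha e^{\kappa t}}.
\]
\end{lemma}
\begin{proof}
The distance between two particles changes by a factor of at most $e^{S}$. So $[\theta(t)]_\alpha\le r^{-\alpha}$ with $r=R^{-1}e^{-S}$. The disc $|\xi|<r$ then contributes $O(1)$ to \eqref{strain}, and $S'\le\kappa(\log R+S)+C$. Integrate this inequality.
\end{proof}

Denisov \cite{D2} proved that for any $T$ and $\lambda$ there are smooth data with
\begin{equation}\label{den}
\max_{t\le T}\|\nabla\theta(t)\|_\infty>\lambda^{e^T-1}\|\nabla\theta_0\|_\infty .
\end{equation}
Equivalently, $\E_t$ is not linearly bounded in the Lipschitz norm. The theorem does not compare the gain with the size of the data, and \cite{D2} asks how the norm at a fixed time depends on a large initial norm. Chen and Zhang \cite{CZ} recently gave a version of the construction with the rate $2/\pi$. In both papers the growth is carried by a tiny bump, chosen in terms of the stretching it has to undergo. This leaves open whether the large gradient was already present in the higher derivatives of the data.

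We show that it need not be. Our main result, Theorem \ref{main}, gives for every $T>0$ and every $M$ above an absolute constant smooth data with
\[
\|\nabla^k\theta_0\|_\infty\le C_kM^k\ \ (k\ge1),\qquad
\|\nabla\theta(t)\|_\infty\ge \frac{e^{-C(1+T)}}{\log^4M}\,M^{1+t/\pi}\ \ (0\le t\le T).
\]
Corollary \ref{trig} gives the same growth, up to an arbitrarily small loss in the exponent, for trigonometric polynomials of degree $M$. So \eqref{den} holds for band-limited data, at the prescribed time $T$, and the gain is a power of $M$ whose exponent tends to infinity with $T$.

In Theorem \ref{operator} we compare this with Lemma \ref{upper}. Among data with gradient at most $M$, the largest gradient at time $t$ lies between
\[
M^{1+\frac12\log(2e^{2t/\pi}-1)-o(1)}\qquad\text{and}\qquad M^{e^{2t/\pi}+o(1)}.
\]
Both exponents are $1+2t/\pi+O(t^2)$. The slope $2/\pi$ is attained already by trigonometric polynomials. For $H^m$ with an integer $m\ge2$, the sharp slope is $\frac{2m}{\pi(m-1)}$.

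For a single solution on the torus, superlinear growth was obtained in \cite{D1,JYZ}. Zlato\v s \cite{Z1} obtained exponential growth for $C^{1,\alpha}$ vorticities that are not smooth. Jeong and Yoneda \cite{JY} bounded from below the Lagrangian deformation of the smoothed Bahouri--Chemin solution on a time interval of order one. Lemma \ref{area} below is a refinement of the area argument of \cite{Z1,JY}. Double exponential growth for all time is known in the presence of a boundary \cite{KS,Z2}, and in the plane for solutions of infinite energy \cite{CZ,DMW}.

The closest constructions to ours are those of \cite{D1}, \cite{CZ} and del Pino, Musso and Wei \cite{DMW}. There a small bump is placed at a saddle of a smooth steady or traveling flow, and Arnold's energy--Casimir method \cite{Ar} controls the perturbation. We borrow this scheme, and from \cite{DMW} the choice of a particle on the symmetry axis by its final position. In \cite{DMW} the strain at the saddle is made large by approaching a vortex patch, but the stability constants depend on the smoothing in a way that is not quantified. The new ingredient here is an estimate that is uniform in the smoothing (Lemma \ref{stab}).

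{\bf Remark 1.} The Bahouri--Chemin solution has smooth stationary approximations, as Elgindi and Huang showed \cite{EH}. We construct our own because we need particular quantitative properties.

{\bf Remark 2.} We do not prove double exponential growth of a single smooth solution on the torus. For large $t$ our exponents are linear in $t$, while the one in Lemma \ref{upper} is exponential. See the end of the last section.

\section{The singular stationary solution and the strain at the origin}

The solution of Bahouri and Chemin \cite{BC} is $\theta^s={\rm sgn}(\sin x\sin y)$. Its stream function $\psi^s$ is odd in both variables. In the square $Q=(0,\pi)^2$ it solves $-\Delta\psi^s=1$ with zero boundary values. Put
\[
\ell(r)=\log(10/r),\qquad d(z)={\rm dist}(z,\pi\mathbb Z^2),\qquad \Tr=\{0<y<x<\pi/2\}.
\]
The reflected copies of the triangle $\Tr$ tile the torus, and $|\psi^s|$ is invariant under these reflections.

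Write $z=x+iy$. The function $-y^2/2-\pi^{-1}{\rm Im}(z^2\log z)$ solves $-\Delta\psi=1$ in the first quadrant and vanishes on its sides. Its difference with $\psi^s$ extends by odd reflections to a harmonic function in $B_\pi\supset\overline\Tr$. Therefore
\begin{equation}\label{hess}
|\nabla^2\psi^s|\lesssim\ell(d)\quad\text{a.e. on }\T^2,
\end{equation}
and $\psi^s_y=\kappa x\log(1/|z|)+O(x)$ in $\Tr$. Away from the origin we use Hopf's lemma and the continuity of $\nabla\psi^s$. We obtain $c_0,c_1>0$ such that, in $\Tr$,
\begin{equation}\label{psis}
|\psi^s_y|\lesssim x\ell(x),\qquad \psi^s_y\gtrsim x\ell(x)\ \text{ if }y\le c_0,\qquad \psi^s\ge c_1\ \text{ if }y\ge c_0 .
\end{equation}

If a solution is odd in both variables, the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$ are invariant, and
\[
\nabla u(0,t)={\rm diag}(\Lambda(t),-\Lambda(t)).
\]
We call $\Lambda$ the strain at the origin.

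\begin{lemma}\label{area}
Let $\theta_0$ be H\"older and odd in both variables, with $\theta_0\theta^s\ge0$. Let $D=\{\theta_0\ne\theta^s\}$. Suppose that $0<h\le1$, $1\le p\le4/3$ and $|D\cap B_\rho|\le h\rho^p$ for all $\rho>0$. Then
\[
\Lambda(t)\ge\frac{\kappa|\log h|}{2-pe^{-\kappa t}}-C,\qquad
\int_0^t\Lambda\,d\tau\ge\frac{|\log h|}2\log\frac{2e^{\kappa t}-p}{2-p}-Ct .
\]
\end{lemma}
\begin{proof}
Let $z=re$ with $0<r\le1$. The vorticity in $B_{2r}$ creates a velocity of size $O(r)$. To the remaining vorticity we apply \eqref{strain} along the segment $[0,z]$. Since $u(0)=0$, this gives
\[
|e\cdot u(z)|\le r(\kappa|\log r|+C).
\]
So along a trajectory, $q=\log^+(1/|z|)$ satisfies $q'\le\kappa q+C$. With $\mu=e^{-\kappa t}$ we conclude that $\Psi_t^{-1}(B_r)\subset B_{Cr^\mu}$ for $r\le1$.

The flow preserves $\theta^s$, so $\theta(t)\theta^s\ge0$, and $\theta(t)=\theta^s$ outside $\Psi_t(D)$. Moreover $|\Psi_t(D)\cap B_r|\lesssim hr^{p\mu}$. Define $r_t$ by $r_t^{2-p\mu}=h$. For $z=0$ and $e=(1,0)$ the integrand in \eqref{strain} is nonnegative. Summing over dyadic annuli, we get
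\[
\Lambda(t)\ge\kappa|\log r_t|-C\sum_{j\ge0}h(2^jr_t)^{p\mu-2}-C\ge\kappa|\log r_t|-C .
\]
The second inequality follows by integration.
\end{proof}

\section{The idea}

Smoothing $\theta^s$ on the scale $1/M$ produces a saddle with strain at least $\frac1\pi\log M-C$. To turn this strain into growth of the gradient, we add a bump of radius $1/M$ at the saddle. The bump is odd in $y$, but it breaks the symmetry in $x$. The usual stability estimates allow such a perturbation to grow as fast as the flow stretches, that is, like $M^{Ct}$. The bump would then have to be so small that the gain is lost for large $t$.

We smooth $\theta^s$ so that it stays stationary, and we prove that perturbations odd in $y$ grow only like $e^{Ct}$, with $C$ independent of $M$. The reason is that the large strain is confined to the corners of the cells. There the stream function of the perturbation vanishes on a line, and Hardy's inequality is available. The height of the bump can then be $e^{-C(1+T)}\log^{-4}M$.

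\section{Smooth stationary solutions near the cross}

Fix a smooth, odd, nondecreasing function $F$ with $F=0$ on $[0,1]$, $F=1$ on $[2,\infty)$ and $F'\le2$.

\begin{lemma}\label{steady}
For all small $\eps>0$ there is a smooth function $\psi_\eps$, odd in both variables and invariant under the symmetries of $Q$, such that
\[
-\Delta\psi_\eps=\theta_\eps:=F(\psi_\eps/\eps).
\]
The stationary solution $\theta_\eps$ has the following properties.
\begin{enumerate}
\item[(a)] $\|\nabla(\psi_\eps-\psi^s)\|_\infty\lesssim\sqrt\eps$, and $\|\nabla^k\theta_\eps\|_\infty\le C_k\eps^{-k}$ for $k\ge1$.
\item[(b)] In $B_{\eps^{2/3}}$ we have $|\psi_\eps|\le\eps$ and $\theta_\eps=0$.
\item[(c)] Its strain at the origin is at least $\frac1\pi|\log\eps|-C$.
\item[(d)] For $0<x<\pi/2$, $\eps\le|c|\le2\eps$ and $\sigma>0$,
\[
\big|\{y\in(0,x):|\psi_\eps(x,y)-c|\le\sigma\}\big|\lesssim\frac{\sigma}{x\ell(x)} .
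\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the Dirichlet Green operator of $Q$, and let $\Sigma=\{z\in Q:\psi^s<4\eps\}$. By \eqref{psis}, in $\Sigma\cap\Tr$ we have $\psi^s\sim xy\ell(x)$, so that
\begin{equation}\label{thin}
y\lesssim\eps/x,\qquad y\lesssim\sqrt\eps .
\end{equation}
Since $r\ell(r)$ increases on $(0,\pi/2)$, there we also have $|\nabla\psi^s|^2/\psi^s\gtrsim x\ell(x)/y\ge\ell(y)$. Thus $|\nabla\psi^s|^2\ge2\psi^s$ on $\Sigma$ when $\eps$ is small.

Put $f(s)=\frac12\int_0^s\log^+(4\eps/\sigma)\,d\sigma$, so that $0\le f\le2\eps$. In $Q$,
\[
-\Delta f(\psi^s)=f'(\psi^s)-f''(\psi^s)|\nabla\psi^s|^2\ge\one_\Sigma .
\]
The maximum principle gives $\mathcal G\one_\Sigma\le2\eps$.

Now let $\psi^{(0)}=\psi^s$ and $\psi^{(n+1)}=\mathcal GF(\psi^{(n)}/\eps)$. This sequence is nonnegative and decreasing. If $\psi^{(n)}\ge\psi^s-2\eps$, then $F(\psi^{(n)}/\eps)=1$ in $Q\setminus\Sigma$, and so
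\[
\psi^{(n+1)}\ge\psi^s-\mathcal G\one_\Sigma\ge\psi^s-2\eps .
\]
The limit, extended by odd reflections, is $\psi_\eps$. It is smooth by elliptic regularity. In $Q$ it satisfies $\max(0,\psi^s-2\eps)\le\psi_\eps\le\psi^s$.

(a) The function $w=\psi^s-\psi_\eps$ satisfies $|w|\le2\eps$ and $|\Delta w|\le1$. The interior gradient estimate on discs of radius $\sqrt\eps$ gives $|\nabla w|\lesssim\sqrt\eps$. Next, for any $z_0$ the function $\Phi(\zeta)=\psi_\eps(z_0+\eps\zeta)/\eps$ has bounded gradient and solves $-\Delta\Phi=\eps F(\Phi)$. Interior estimates bound all its derivatives of positive order, uniformly in $z_0$ and $\eps$.

(b) This follows from $|\psi_\eps|\le|\psi^s|\lesssim|z|^2\ell(|z|)$.

(c) We have $\theta_\eps=1$ in $Q\setminus\Sigma$. By \eqref{thin}, $\Sigma$ meets each annulus $r<|z|<2r\le2$ in a set of area $O(\eps)$. Hence \eqref{strain} bounds the strain from below by
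\[
\kappa|\log\sqrt\eps|-C\sum_{j\ge0}4^{-j}-C .
\]

(d) The segment has length $x$, so the claim is trivial if $\sigma\gtrsim x^2\ell(x)$. Let $A$ be a large constant.

If $x\ell(x)\le A\sqrt\eps$, then $x^2\ell(x)\le A^2\eps/\ell(x)=o(\eps)$. So $0\le\psi_\eps\le\eps/2$ on the segment. The set is then empty unless $\sigma\ge\eps/2$, which is a trivial case.

If $x\ell(x)>A\sqrt\eps$, then (a) and \eqref{psis} give $\partial_y\psi_\eps\gtrsim x\ell(x)$ for $y\le c_0$. This controls the part of the set with $y\le c_0$. The other part is empty unless $\sigma\ge c_1/2$, which is again a trivial case.
\end{proof}

\section{A stability estimate that does not see the smoothing}

\begin{lemma}\label{stab}
Let $\theta$ be a smooth solution that is odd in $y$, and let $g=\theta-\theta_\eps$. Then, for all $t\ge0$,
\[
\eps\|g(t)\|_2^2\le Ce^{Ct}\int_{\T^2}(\eps+|\psi_\eps|)\,|g(0)|\,dz,
\]
where $C$ does not depend on $\eps$.
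\end{lemma}
\begin{proof}
1. \emph{The functional.} Define
\[
G(s)=\int_0^sF(\sigma/\eps)\,d\sigma,\qquad H(\tau)=\sup_s\,(s\tau-G(s))\quad(|\tau|\le1).
\]
The supremum is attained for some $|s|\le2\eps$, so $H$ is Lipschitz with constant $2\eps$. For real $f$, put
\[
R(z,f)=G(\psi_\eps+f)-G(\psi_\eps)-f\theta_\eps .
\]
Since $0\le G''\le2/\eps$, we have $0\le R\le f^2/\eps$. Let
\[
J(t)=\int\big(H(\theta)-\psi_\eps\theta+G(\psi_\eps)\big)\,dz=\int\sup_f\big(fg-R(z,f)\big)\,dz .
\]
The second form shows that the integrand vanishes where $g=0$. The first form and the choice $f=\eps g/2$ in the second then give
\begin{equation}\label{Jbounds}
\frac\eps4\|g\|_2^2\le J\le\int(2\eps+|\psi_\eps|)|g|\,dz .
\end{equation}
It remains to prove that $J'\lesssim J$.

2. \emph{A weighted energy bound.} Let $-\Delta\phi=g$ with $\phi$ of zero mean. We claim that
\begin{equation}\label{weighted}
\int\ell(d)|\nabla\phi|^2\,dz\lesssim J .
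\end{equation}
Put $W=A+\ell(d)$, where $A\ge1$, and $I=\int W|\nabla\phi|^2$. The function $\phi$ is odd in $y$, so it vanishes on the lines $y\in\pi\mathbb Z$. In particular, it has a zero on every circle of radius less than $\pi/2$ about a point of $\pi\mathbb Z^2$, and $W$ is constant on such a circle. Apply Poincar\'e's inequality on these circles. Outside them, where $d\sim1$ and $W\sim A$, use Poincar\'e's inequality on the torus. We get, uniformly in $A$,
\begin{equation}\label{hardy}
\int\frac{\phi^2}{d^2}\lesssim\int|\nabla\phi|^2,\qquad \int W\frac{\phi^2}{d^2}\lesssim I .
\end{equation}
Since $|\nabla W|\le1/d$,
\[
\int gW\phi=I+\int\phi\,\nabla W\cdot\nabla\phi\ge I-C\int|\nabla\phi|^2\ge\frac I2
\]
once $A$ is a large absolute constant. We fix such an $A$. Taking $f=\delta W\phi$ in the definition of $J$, with $\delta>0$, we find
\begin{equation}\label{dual}
\frac\delta2I\le J+\int R(z,\delta W\phi)\,dz .
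\end{equation}

Consider the last integral over $\Tr$, and let $m(x)=\sup_{0<y<x}|\delta W\phi|$. For $|f|\le m$,
\[
R(z,f)\le m\Big[F\Big(\frac{\psi_\eps+m}\eps\Big)-F\Big(\frac{\psi_\eps-m}\eps\Big)\Big]
=m\int F'(s)\,\one_{\{|\psi_\eps-\eps s|\le m\}}\,ds .
\]
The function $F'$ is supported in $1\le|s|\le2$, so Lemma \ref{steady}(d) yields
\[
\int_0^xR(z,\delta W\phi)\,dy\lesssim\frac{m(x)^2}{x\ell(x)} .
\]
In $\Tr$ we have $d\sim x$ and $W\sim\ell(x)$. The one-dimensional Sobolev inequality gives
\[
m(x)^2\lesssim\delta^2\ell(x)^2\int_0^x\Big(\frac{\phi^2}x+x|\nabla\phi|^2\Big)dy .
\]
Consequently,
\[
\int_\Tr R(z,\delta W\phi)\,dz\lesssim\delta^2\int_\Tr W\Big(\frac{\phi^2}{d^2}+|\nabla\phi|^2\Big)dz .
\]
The same argument applies to every reflected copy of $\Tr$, because $\psi_\eps$ changes at most by a sign. By \eqref{hardy}, the last term in \eqref{dual} is at most $C\delta^2I$. A small absolute $\delta$ now gives \eqref{weighted}.

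3. \emph{The time derivative.} The integral $\int H(\theta)$ is conserved. Let $v=(\phi_y,-\phi_x)$, so that $u\cdot\nabla\psi_\eps=v\cdot\nabla\psi_\eps$. Since $\int\theta_\eps\,v\cdot\nabla\psi_\eps=\int v\cdot\nabla G(\psi_\eps)=0$, we have
\[
J'=-\int\psi_\eps\theta_t=-\int\theta\,u\cdot\nabla\psi_\eps
=-\int g\,v\cdot\nabla\psi^s-\int g\,v\cdot\nabla(\psi_\eps-\psi^s).
\]
By Lemma \ref{steady}(a), \eqref{Jbounds} and \eqref{weighted}, the last integral is bounded by
\[
C\sqrt\eps\,\|g\|_2\|\nabla\phi\|_2\lesssim J .
\]
In the other one we substitute $g=-\Delta\phi$ and integrate by parts:
\[
\int g\,v\cdot\nabla\psi^s=\int\big(\phi_y\nabla\phi\cdot\nabla\psi^s_x-\phi_x\nabla\phi\cdot\nabla\psi^s_y\big)
+\frac12\int(\psi^s_x\partial_y-\psi^s_y\partial_x)|\nabla\phi|^2 .
\]
The second term on the right is zero. The first is $O(J)$ by \eqref{hess} and \eqref{weighted}. Hence $J(t)\le e^{Ct}J(0)$, and \eqref{Jbounds} finishes the proof.
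\end{proof}

\section{A small bump on the horizontal axis}

The next lemma converts closeness in $L^2$ into growth of the gradient. The background $\theta^b$ need not be stationary.

\begin{lemma}\label{bump}
There is an absolute constant $\Lambda_0$ with the following property. Let $M\ge10$, $T>0$ and $b=e^{-3T}\log^{-2}M$. Let $\theta^b$ be a smooth solution, odd in both variables, whose strain at the origin is $\Lambda(t)$. Let $\theta$ be a smooth solution, odd in $y$, and put $g=\theta-\theta^b$. Suppose that $\|\nabla\theta_0\|_\infty\le2M$, that $\|g(0)\|_\infty\le b$, and that on $[0,T]$
\[
\|\nabla\theta^b(t)\|_\infty\le M,\qquad \Lambda(t)\ge\Lambda_0,\qquad \|g(t)\|_2\le b/M .
\]
Then, for $0\le t\le T$,
\[
\|\nabla\theta(t)\|_\infty\ge\exp\Big(\int_0^t\Lambda\,d\tau-Ct\Big)\min_{|x|\le1/M}|\partial_y\theta_0(x,0)| .
\]
\end{lemma}
\begin{proof}
Let $v=u-u^b$. We have $|g|\le2$, and \eqref{standard} with $r=b/M$ gives
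\[
\|v\|_\infty\lesssim\frac bM\sqrt{\log(M/b)}\lesssim\frac{e^{-2T}}{M\log M}.
\]
Since $g_t+u\cdot\nabla g=-v\cdot\nabla\theta^b$, it follows that $\|g(t)\|_\infty\lesssim e^{-T}/\log M$.

By Lemma \ref{upper}, $\|\nabla g\|_\infty\le(CM)^{e^T}$. Applying \eqref{standard} with $r=(CM)^{-e^T}$, we obtain $\|\nabla v\|_\infty\lesssim1$. Also $[\theta^b]_{1/2}\lesssim M^{1/2}$, so $\nabla u^b$ varies by $O(1)$ in $B_{1/M}$. Therefore
\[
\partial_xu_1(x,0,t)=\Lambda(t)+O(1)\quad(|x|\le1/M),\qquad u_1(0,0,t)=O(1/M).
\]
If $\Lambda_0$ is large, then $\pm u_1(\pm1/M,0,t)>0$. The axis $y=0$ is invariant. So the particle that is at the origin at time $T$ lies in $[-1/M,1/M]\times\{0\}$ at all times in $[0,T]$.

On the axis $\theta_x=0$. Differentiating \eqref{euler} in $y$, we get along this trajectory
\[
\frac{d}{dt}\theta_y=-(\partial_yu_2)\,\theta_y=(\partial_xu_1)\,\theta_y=(\Lambda+O(1))\,\theta_y .\qedhere
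\]
\end{proof}

We fix, once and for all, a function $\beta\in C_c^\infty(B_2)$ that is odd in $y$ and satisfies
\[
|\beta|\le1,\qquad|\nabla\beta|\le1,\qquad\beta_y(x,0)\ge c_2>0\quad(|x|\le1).
\]

\section{The main theorem and its proof}

\begin{theorem}\label{main}
There are absolute constants $M_0$, $C$ and $C_k$, $k\ge2$, with the following property. For every $M\ge M_0$ and every $T>0$ there is $\bar\theta_0\in C^\infty(\T^2)$, odd in $y$, with
\[
\|\bar\theta_0\|_\infty\le1,\qquad\|\nabla\bar\theta_0\|_\infty\le M,\qquad\|\nabla^k\bar\theta_0\|_\infty\le C_kM^k\quad(k\ge2),
\]
such that the solution with $\theta_0=\bar\theta_0$ satisfies
\begin{equation}\label{growth}
\|\nabla\theta(t)\|_\infty\ge\frac{e^{-C(1+T)}}{\log^4M}\,M^{1+t/\pi},\qquad0\le t\le T .
\end{equation}
Moreover, \eqref{growth} holds for every smooth $\theta_0$ that is odd in $y$, is bounded by one, and satisfies $\|\theta_0-\bar\theta_0\|_{C^1}\le e^{-C(1+T)}M^{-4}$.
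\end{theorem}
\begin{proof}
Take $\eps=C_1/M$, where $C_1\ge1$ is the constant in Lemma \ref{steady}(a). Then $\|\nabla\theta_\eps\|_\infty\le M$. For a large absolute constant $A$, put
\begin{equation}\label{amp}
a=e^{-A(1+T)}\log^{-4}M,\qquad\bar\theta_0=\theta_\eps+a\beta(Mz).
\end{equation}
The bump is supported in $B_{2/M}\subset B_{\eps^{2/3}}$, where $\theta_\eps=0$. So $\bar\theta_0$ satisfies the stated bounds.

Let $\theta_0$ be smooth, odd in $y$ and bounded by one, with $\|\theta_0-\bar\theta_0\|_{C^1}\le aM^{-3}$. Put $g=\theta-\theta_\eps$. By Lemma \ref{steady}(b),
\[
\int(\eps+|\psi_\eps|)|g(0)|\lesssim\eps aM^{-2}+aM^{-3}\lesssim\eps aM^{-2}.
\]
Lemma \ref{stab} gives $\|g(t)\|_2^2\le Ce^{CT}aM^{-2}$ on $[0,T]$. If $A$ is large, this is at most $b^2M^{-2}$, and also $\|g(0)\|_\infty\le2a\le b$.

By Lemma \ref{steady}(c), the strain of $\theta_\eps$ is at least $\frac1\pi\log M-C$, which exceeds $\Lambda_0$ for large $M$. Finally, $\partial_y\theta_0(x,0)\ge c_2aM/2$ for $|x|\le1/M$. Lemma \ref{bump} with $\theta^b=\theta_\eps$ now yields
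\[
\|\nabla\theta(t)\|_\infty\gtrsim aM^{1+t/\pi}e^{-Ct},
\]
which is \eqref{growth}.
\end{proof}

By a trigonometric polynomial of degree $N$ we mean a real function whose Fourier coefficients vanish for $|n|>N$. If it is bounded by one, its gradient is at most $N$ by Bernstein's inequality.

\begin{corollary}\label{trig}
There is $c>0$ such that, for every $\eta\in(0,1)$ and all $N\ge N_0(\eta)$, some trigonometric polynomial $\theta_0$ of degree $N$, with zero mean and $\|\theta_0\|_\infty\le1$, satisfies
\[
\|\nabla\theta(t)\|_\infty\ge N^{(1-\eta)(1+t/\pi)},\qquad0\le t\le c\eta\log N .
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $M=N^{1-\eta/2}$ and $T=c\eta\log N$. Choose $c$ so small that $e^{-C(1+T)}\ge N^{-\eta/4}$ for large $N$.

The Fourier coefficients of $\bar\theta_0$ are $O_k((M/|n|)^k)$ for every $k$. Hence its partial sum $P$ over $|n|\le N$ satisfies $\|P-\bar\theta_0\|_{C^1}\le N^{-10}$ for large $N$. The polynomial $\theta_0=P/(1+N^{-10})$ is odd in $y$ and bounded by one, and $\|\theta_0-\bar\theta_0\|_{C^1}\lesssim N^{-9}$. So \eqref{growth} applies to it.
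\end{proof}

Given $T$ and $\lambda$, take $\eta$ with $(1-\eta)(1+T/\pi)>1$ and then take $N$ large. This gives \eqref{den}, at the time $t=T$, for a trigonometric polynomial. One can also keep $M$ fixed in Theorem \ref{main}. The data then stay in a compact subset of $C^\infty(\T^2)$ as $T\to\infty$, and the gradient at time $T$ grows exponentially, at a rate of at least $\frac1\pi\log M-C$.

\section{The order of growth of the operator $\E_t$}

Let $\N(t,M)$ be the supremum of $\|\nabla\E_t\theta_0\|_\infty$ over smooth data with $\|\nabla\theta_0\|_\infty\le M$. Let $\N_*(t,M)\le\N(t,M)$ be the same supremum over trigonometric polynomials of degree $M$. Let $\N_m(t,M)$ be the supremum of $\|\E_t\theta_0\|_{H^m}$ over smooth data with $\|\theta_0\|_{H^m}\le M$. As always, the data have zero mean and are bounded by one.

\begin{theorem}\label{operator}
Fix $t>0$ and put $Y=2e^{\kappa t}-1$, where $\kappa=2/\pi$. As $M\to\infty$, the following bounds hold.
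\begin{enumerate}
\item[(i)] $e^{-C(1+t)}M^{1+\frac12\log Y}\le\N(t,M)\le(CM)^{e^{\kappa t}}$.
\item[(ii)] $\displaystyle\frac{\log\N_*(t,M)}{\log M}\ge1+\max\Big\{\frac t\pi,\frac{\log Y}{2Y}\Big\}-o(1)$.
\item[(iii)] For every integer $m\ge2$,
\[
\frac m{2m-1}\log\frac{(2m-1)e^{\kappa t}-m}{m-1}-o(1)\le\frac{\log\N_m(t,M)}{\log M}-1\le\frac{m(e^{\kappa t}-1)}{m-1}+o(1).
\]
\end{enumerate}
In particular, as $t\to0$, the exponents of $\N$ and $\N_*$ are $1+\frac2\pi t+O(t^2)$, and the exponent of $\N_m$ is $1+\frac{2m}{\pi(m-1)}t+O(t^2)$.
\end{theorem}
\begin{proof}
(i) The upper bound is Lemma \ref{upper}. For the lower bound, let $\Gamma$ be the union of the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$, and take
\[
\theta_0=\theta^s\min\{1,M\,{\rm dist}(z,\Gamma)\}.
\]
This function has Lipschitz constant $M$. Lemma \ref{area} applies with $p=1$ and $h=C/M$, and gives
\[
\lambda:=\int_0^t\Lambda\,d\tau\ge\tfrac12\log Y\log M-Ct .
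\]
The flow is $C^1$, and $D\Psi_t(0)={\rm diag}(e^\lambda,e^{-\lambda})$. For small $s>0$, the particles starting at $(s,s)$ and $(s,0)$ carry the values $Ms$ and $0$. At time $t$ their distance is $se^{-\lambda}+o(s)$. Hence $\|\nabla\theta(t)\|_\infty\ge Me^\lambda$.

Now mollify $\theta_0$. The mollified data have gradient at most $M$. By Lemma \ref{upper}, compactness and uniqueness, their solutions converge uniformly to $\theta$ on $[0,t]$. The Lipschitz constant is lower semicontinuous under uniform convergence, so $\N(t,M)\ge Me^\lambda$.

(ii) The term $t/\pi$ comes from Corollary \ref{trig}. For the other term, put $T=t$ and use the background solution with data
\[
\theta_0^b=F(R\sin x)F(R\sin y).
\]
By Lemma \ref{upper}, there is a constant $K\ge2$ such that, on $[0,T]$,
\[
\|\nabla\theta^b\|_\infty\le(KR)^{e^{\kappa T}},\qquad e^{S^b}\le(KR)^{e^{\kappa T}-1}.
\]
Choose $R$ by $(KR)^Y=M$. Then the product of these two bounds is $M$, and $\theta_0^b=0$ in $B_{2/M}$.

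Put $\bar\theta_0=\theta_0^b+a\beta(Mz)$ with $a$ as in \eqref{amp}. Let $\theta_0$ be smooth, odd in $y$ and bounded by one, with $\|\theta_0-\bar\theta_0\|_{C^1}\le aM^{-3}$. Write $g=\theta-\theta^b$ and $v=u-u^b$. The function $\beta$ is the $y$-derivative of a compactly supported function. Hence
\[
\|v(0)\|_2\lesssim aM^{-2},\qquad\|g(0)\|_2\lesssim aM^{-1}.
\]
The energy estimate for the difference of two Euler velocities gives $\|v(\tau)\|_2\le e^{S^b(\tau)}\|v(0)\|_2$. The equation for $g$ gives $\frac d{d\tau}\|g\|_2\le\|v\|_2\|\nabla\theta^b\|_\infty$. Therefore $\|g\|_2\lesssim(1+T)a/M$ on $[0,T]$, which is at most $b/M$ if $A$ is large.

Lemma \ref{area} applies to $\theta^b$ with $p=1$ and $h=C/R$. In particular $\Lambda\ge\Lambda_0$ for large $M$, and Lemma \ref{bump} yields
\[
\|\nabla\theta(T)\|_\infty\ge c(T)\,aMR^{\frac12\log Y}=M^{1+\frac{\log Y}{2Y}-o(1)}.
\]
Since $\|\nabla^k\bar\theta_0\|_\infty\le C_kM^k$, we can take $\theta_0$ to be a trigonometric polynomial of degree $M^{1+\eta}$, for any fixed $\eta>0$. This is done exactly as in Corollary \ref{trig}.

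(iii) We begin with the upper bound. Differentiate \eqref{euler} $m$ times and pair the result with the tensor $\nabla^m\theta$. The terms containing one derivative of $u$ involve only the symmetric part of $\nabla u$, and contribute at most $mS'\|\nabla^m\theta\|_2^2$. The remaining terms contain $\nabla^ju\,\nabla^{m+1-j}\theta$ with $2\le j\le m$. By the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities, their $L^2$ norms are at most
\[
C_m\|\nabla^{j-1}\theta\|_{\frac{2m}{j-1}}\|\nabla^{m+1-j}\theta\|_{\frac{2m}{m+1-j}}\le C_m'\|\theta\|_\infty\|\nabla^m\theta\|_2 .
\]
Thus $\|\theta(t)\|_{H^m}\lesssim_{m,t}Me^{mS(t)}$. Interpolation between $L^\infty$ and $H^m$ gives $[\theta_0]_{1/2}\lesssim_mM^{1/(2m-2)}$. It remains to apply Lemma \ref{upper} with $\alpha=1/2$ and $R\sim M^{1/(m-1)}$.

For the lower bound, put $q=1/(2m-1)$ and $w=(\sin^2x+\sin^2y)^{1/2}$. For small $h>0$, let
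\[
\theta_0^b=F\Big(\frac{\sin x}{hw^q}\Big)F\Big(\frac{\sin y}{hw^q}\Big).
\]
This function is smooth, because it vanishes where $w^{1-q}\le h$. In a dyadic shell $w\sim r$ it differs from $\theta^s$ on a set of area $O(hr^{1+q})$, and its derivatives of order $m$ are $O_m((hr^q)^{-m})$. Since $1+q-2mq=0$, each shell contributes $O_m(h^{1-2m})$ to $\|\nabla^m\theta_0^b\|_2^2$. Only $O(|\log h|)$ shells contribute. So we can arrange $\|\theta_0^b\|_{H^m}\le M/2$ with $|\log h|=(2q-o(1))\log M$. Lemma \ref{area}, with $p=1+q$ and $Ch$ in place of $h$, gives
\[
\lambda:=\int_0^t\Lambda\,d\tau\ge\Big(q\log\frac{(2m-1)e^{\kappa t}-m}{m-1}-o(1)\Big)\log M .
\]

Now fix $M$ and consider
\[
\theta_0^\sigma=\theta_0^b+c_mM\sigma^{m-1}\beta(z/\sigma),\qquad\sigma\to0 .
\]
If $c_m$ and $\sigma$ are small, these data are bounded by one and have $H^m$ norm at most $M$. They converge to $\theta_0^b$ in $C^{1/2}$. By Lemma \ref{upper} and \eqref{standard}, their flows are bounded in $C^{1,1/2}$. By uniqueness, the flows therefore converge in $C^1$ to the flow of $\theta^b$. Since $\theta_0^b$ vanishes near the origin,
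\[
\sigma^{1-m}\theta^\sigma\big(\Psi_t^\sigma(0)+\sigma\zeta,t\big)\longrightarrow c_mM\beta(e^{-\lambda}\zeta_1,e^\lambda\zeta_2)
\]
locally uniformly in $\zeta$. This rescaling preserves the $L^2$ norm of the derivatives of order $m$. By weak lower semicontinuity,
\[
\N_m(t,M)\gtrsim_m Me^{m\lambda}\|\partial_y^m\beta\|_2 ,
\]
which is the required bound.
\end{proof}

The Lipschitz function used in the proof of (i) does not depend on $t$. Its solution satisfies the lower bound in (i) for all $t\ge0$.

Theorem \ref{operator} determines the exponent of $\N(t,M)$ only to first order at $t=0$. For large $t$ it lies between $t/\pi+O(1)$ and $e^{2t/\pi}$, and we have not been able to decide whether it grows exponentially. This matters for the problem of infinite time. If the exponent were $e^{o(t)}$, iteration would give $\log\log\|\nabla\theta(t)\|_\infty\le o(t)$ for every smooth solution on the torus, and double exponential growth would be impossible there.

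\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{On an a priori estimate in the theory of hydrodynamical stability}, Izv. Vyssh. Uchebn. Zaved. Mat. (1966), no. 5, 3--5.

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994), 159--181.

\bibitem{CZ} X. Chen, Z. Zhang, \emph{Double exponential growth for the Euler equation on the whole plane}, arXiv:2611.11705.

\bibitem{DMW} M. del Pino, M. Musso, J. Wei, \emph{Sadovskii dipoles and arbitrarily fast vorticity gradient growth}, arXiv:2612.46662.

\bibitem{D1} S. A. Denisov, \emph{Infinite superlinear growth of the gradient for the two-dimensional Euler equation}, Discrete Contin. Dyn. Syst. 23 (2009), 755--764.

\bibitem{D2} S. A. Denisov, \emph{Double exponential growth of the vorticity gradient for the two-dimensional Euler equation}, Proc. Amer. Math. Soc. 143 (2015), 1199--1210.

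\bibitem{EH} T. M. Elgindi, Y. Huang, \emph{Regular and singular steady states of the 2D incompressible Euler equations near the Bahouri--Chemin patch}, Arch. Ration. Mech. Anal. 249 (2025).

\bibitem{JYZ} I.-J. Jeong, Y. Yao, T. Zhou, \emph{Superlinear gradient growth for 2D Euler equation without boundary}, arXiv:2507.15739.

\bibitem{JY} I.-J. Jeong, T. Yoneda, \emph{A remark on the zeroth law and instantaneous vortex stretching on the incompressible 3D Euler equations}, arXiv:1902.02032.

\bibitem{KS} A. Kiselev, V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. 180 (2014), 1205--1220.

\bibitem{MB} A. Majda, A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Z1} A. Zlato\v s, \emph{Exponential growth of the vorticity gradient for the Euler equation on the torus}, Adv. Math. 268 (2015), 396--403.

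\bibitem{Z2} A. Zlato\v s, \emph{Maximal double-exponential growth for the Euler equation on the half-plane}, Invent. Math., doi:10.1007/s00222-025-01374-5; arXiv:2507.04198.

\end{thebibliography}

\end{document}
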